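# A short proof of Modin's theorem on moduli spaces for Θ-strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modin proved that a stack of filtrations with flat relative inertia becomes, after rigidification, affine over its centre, and that its non-split locus has a locally projective tame moduli space. The existing proofs rest on the Drinfeld–Richarz theorem on attractors and, over a general base, on the local structure theorem of Alper, Hall and Rydh. We replace both by an elementary argument. The Taylor coefficients at $t=0$ of the orbit $t\cdot y$ are global functions of $y$, and they determine $y$ because $y=t^{-1}\cdot(t\cdot y)$. This gives Modin's theorem in full generality. It also gives his $\hat U$-theorem without any use of mapping stacks.

## 1. Introduction

### 1.1. The theorem

Let $S$ be a quasi-separated scheme. Let $\mathcal X$ be an algebraic stack locally of finite presentation over $S$, with quasi-compact separated diagonal and affine stabilizers.

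The stack $B\mathbb G_m$ classifies line bundles $L$, and $\Theta=[\mathbb A^1/\mathbb G_m]$ classifies pairs $(L,s)$ with $s$ a section of $L$. Put $i(L)=(L,0)$ and $q(L,s)=L$. The stacks of gradings and filtrations are
$$\operatorname{Grad}(\mathcal X)=\operatorname{Map}(B\mathbb G_m,\mathcal X),\qquad \operatorname{Filt}(\mathcal X)=\operatorname{Map}(\Theta,\mathcal X).$$
They are related by $\operatorname{gr}(f)=f\circ i$ and its section $\sigma(g)=g\circ q$.

Fix a connected algebraic substack $\mathfrak Z\subset\operatorname{Grad}(\mathcal X)$. Put $\mathcal F=\operatorname{gr}^{-1}(\mathfrak Z)$ and $\mathcal F^\circ=\mathcal F\setminus\sigma(\mathfrak Z)$. Let $\mathcal I_{\rm gr}$ be the relative inertia of $\mathcal F\to\mathfrak Z$. We write $/\!\!/$ for rigidification.

**Theorem A** ([Mo, Theorem A]).

1. *The inertia $\mathcal I_{\mathfrak Z}$ has a canonical central flat subgroup $\mathcal G^{\rm can}$, which is either trivial or isomorphic to $\mathbb G_{m,\mathfrak Z}$.*

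*Put $\mathfrak Z^{\rm rig}=\mathfrak Z/\!\!/\mathcal G^{\rm can}$, and suppose that $\mathcal I_{\rm gr}\to\mathcal F$ is flat and of finite presentation. Then:*

2. *The morphism $\mathcal F/\!\!/\mathcal I_{\rm gr}\to\mathfrak Z$ is affine and of finite presentation.*
3. *The substack $\mathcal F^\circ/\!\!/\mathcal I_{\rm gr}$ is open in $\mathcal F/\!\!/\mathcal I_{\rm gr}$. It has a tame relative moduli space $M\to\mathfrak Z^{\rm rig}$, which is projective smooth-locally on $\mathfrak Z^{\rm rig}$.*

*In particular, if $\mathcal F\to\mathfrak Z$ is representable, then it is affine of finite presentation, and $\mathcal F^\circ$ itself has such a moduli space.*

A *tame relative moduli space* of $\mathcal Y\to\mathcal B$ is a factorization $\mathcal Y\to M\to\mathcal B$ with $M\to\mathcal B$ representable, such that for schemes $T$ forming a smooth cover of $\mathcal B$, the stack $\mathcal Y_T$ is tame with coarse moduli space $M_T$. Compare [AOV2, §3].

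### 1.2. Earlier proofs

Modin constructs an action of the monoid $\mathbb A^1$ on $\mathcal F$, descends it through the rigidification, and identifies its fixed locus. He then applies the theorem that the attractor of a $\mathbb G_m$-action on an algebraic space is affine over the fixed locus. That theorem is due to Drinfeld [Dr] over a field. Over a base it is due to Richarz [Ri] for étale-locally linearizable actions, and linearizability comes from the local structure theorem of Alper, Hall and Rydh [AHR].

The most recent treatment I know of, by Cooper and Modin [CM], extends the theory to stacks with a weak $\Theta$-action. It again takes affineness from Drinfeld and Richarz.

Modin's main application is the $\hat U$-theorem of Bérczi, Doran, Hawes and Kirwan [BDHK], which he extends to a Noetherian affine base. For this he also computes stacks of filtrations of quotient stacks, using deformation theory and coherent completeness [Mo, Appendix A]. Hamilton, Hoskins and Jackson [HHJ] prove the $\hat U$-theorem by slices, over algebraically closed fields of characteristic zero.

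### 1.3. What is new

The new ingredient is a direct proof of affineness over any base, given in Lemma 1. Its deepest input is Zariski's main theorem. It needs no equivariant chart, no representability theorem for attractors or fixed loci, and no Noetherian approximation.

Lemma 1 also has weaker hypotheses than the theorem it replaces. It assumes no separation condition, no monoid axioms and nothing about the fixed locus. Its hypotheses can therefore be checked on isomorphism classes of filtrations, and no action on a stack has to be constructed or descended. The lemma applies just as directly to the $\hat U$-theorem (§5).

Several ideas are borrowed. The plan of contracting the fibres of $\operatorname{gr}$ and taking $\operatorname{Proj}$ is Modin's, as is the comparison of rescaling with the canonical cocharacter. The rescaling of $\Theta$ is Halpern-Leistner's [HL]. The principle that an attractor is controlled by the formal neighbourhood of the fixed locus is Drinfeld's. Lemma 2 is the classical rigidity of diagonalizable groups ([SGA3, Exp. IX], compare [HL, Prop. 1.3.9]), and I include its proof.

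## 2. Facts used

Besides basic properties of étale morphisms and descent, the proof of Theorem A uses four facts. The first two are needed to state the theorem.

**(F1) Algebraicity** [HL, Prop. 1.1.2]. The stacks $\operatorname{Grad}(\mathcal X)$ and $\operatorname{Filt}(\mathcal X)$ are algebraic and locally of finite presentation over $S$, with separated diagonal.

**(F2) Rigidification** [AOV1, Theorem A.1]. Let $H$ be a flat, finitely presented subgroup of the inertia of an algebraic stack $\mathcal Y$. Then there is an fppf gerbe of algebraic stacks $\mathcal Y\to\mathcal Y/\!\!/H$ with relative inertia $H$. Concretely, a smooth presentation $Y_1\rightrightarrows Y_0$ is replaced by $Y_1/H\rightrightarrows Y_0$. Morphisms that kill $H$ factor through this gerbe. Like any gerbe, it is smooth and a universal homeomorphism.

**(F3) Zariski's main theorem** [St, Tags 0418, 02LR, 01P9]. If an algebraic space $Y$ has a monomorphism of finite type to an affine scheme, then $Y$ is a quasi-affine scheme. Hence $Y\to\operatorname{Spec}\Gamma(Y,\mathcal O_Y)$ is an open immersion.

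**(F4) Proj** ([QR, Prop. 1.6.1], [AOV1, Theorem 3.2]). Let $A=\bigoplus_{d\ge0}A_d$ be finitely generated over $A_0$, and put $C=\operatorname{Spec}A\setminus V(A_+)$. Then $\operatorname{Proj}A$ is projective over $A_0$ and is a geometric quotient of $C$ by $\mathbb G_m$. The stack $[C/\mathbb G_m]$ is tame with coarse moduli space $\operatorname{Proj}A$, compatibly with every base change on $A_0$. Indeed, on the chart of $h\in A_d$ with $d>0$, the map to $\operatorname{Proj}A$ is
$$[\operatorname{Spec}A_h/\mathbb G_m]=[\operatorname{Spec}(A/(h-1))/\mu_d]\longrightarrow\operatorname{Spec}(A_h)_0 .$$

## 3. Contracted spaces are cones

Let $p:Y\to T$ be an algebraic space over a scheme, with a section $e$. We say that a $\mathbb G_m$-action on $Y$ over $T$ *contracts $Y$ onto $e$* if the action map extends to a $T$-morphism
$$a:\mathbb A^1\times Y\to Y,\quad (t,y)\mapsto t\cdot y,\qquad\text{with}\quad 0\cdot y=e(p(y)).$$
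In that case:

$(\ast)$ *Every open subspace $Y'\subset Y$ containing $e(T)$ satisfies $\mathbb G_m\cdot Y'=Y$.*

Indeed, for a geometric point $y$, the set of $t$ with $t\cdot y\in Y'$ is open in the affine line and contains $0$. So it contains a unit.

**Lemma 1.** *Let $T$ be any scheme and $Y$ an algebraic space locally of finite type over $T$. Suppose that $\mathbb G_m$ contracts $Y$ onto a section $e$. Then $Y=\operatorname{Spec}_T A$, where $A=\bigoplus_{d\ge0}A_d$ is a graded quasi-coherent algebra of finite type with $A_0=\mathcal O_T$. The grading defines the action, and $A_+$ is the ideal of $e$.*

*Proof.* The assertions are étale local on $T$. So we may assume that $T=\operatorname{Spec}R$ and that $e$ lifts to $\tilde e:T\to V$, where $V$ is an affine scheme étale over $Y$. We do not require $\mathbb G_m$ to act on $V$.

By $(\ast)$, the map $\mathbb G_m\times V\to Y$ is surjective, so $Y$ is quasi-compact. Put $A=\Gamma(Y,\mathcal O_Y)$. The canonical map
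$$\varphi:Y\to\operatorname{Spec}A$$
is then of finite type. We show that it is an isomorphism.

*Step 1: Taylor coefficients are global functions.* Let $Y_n\subset\mathbb A^1\times Y$ be defined by $t^{n+1}=0$. On $Y_0=Y$, the map $a$ equals $ep$, which lifts to $\tilde ep:Y\to V$. Since $V\to Y$ is étale, this extends uniquely to a lift $a_n:Y_n\to V$ of $a|_{Y_n}$. These lifts are compatible, so they define a ring homomorphism
$$\tau:\mathcal O(V)\longrightarrow\varprojlim_n\Gamma(Y_n,\mathcal O)=A[[t]].$$

*Step 2: $\varphi$ is a monomorphism.* Let $B$ be a field $k$ or the ring $k[\varepsilon]/(\varepsilon^2)$, and let $y\in Y(B)$. The point $\varphi(y)$ is the homomorphism $y^*:A\to B$. We recover $y$ from it.

Consider the arc $t\cdot y\in Y(B[[t]])$. At $t=0$ it has the lift $\tilde ep(y)$ to $V$. The ring $B[[t]]$ is complete local and $V\to Y$ is étale, so this extends to a lift of the whole arc. By uniqueness, its reduction modulo $t^{n+1}$ is the lift induced by $a_n$. The lifted arc is therefore given by
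$$\mathcal O(V)\xrightarrow{\ \tau\ }A[[t]]\xrightarrow{\ y^*\ }B[[t]].$$
So $\varphi(y)$ determines $t\cdot y$.

Over $B((t))=B[[t]][t^{-1}]$ the element $t$ is a unit, and
$$y=t^{-1}\cdot(t\cdot y)\quad\text{in } Y\big(B((t))\big).$$
Since $B\to B((t))$ is faithfully flat, $Y(B)\to Y(B((t)))$ is injective. Thus $\varphi(y)$ determines $y$.

Injectivity on dual numbers shows that $\varphi$ is unramified, so its diagonal is an open immersion. Injectivity on field-valued points shows that the diagonal is surjective. Hence $\varphi$ is a monomorphism. By (F3), $Y$ is a quasi-affine scheme and $\varphi$ is an open immersion.

*Step 3: $\varphi$ is surjective.* Since $Y$ is quasi-compact and separated, the action gives a coaction $A\to A[t^{\pm1}]$, written $h\mapsto\sum_d h_dt^d$. This is a grading of $A$ for which $\varphi$ is equivariant.

The coaction factors through $a^*:A\to A[t]$, so there are no negative degrees. Setting $t=0$ gives $h_0=p^*e^*h$. Hence $A_0=R$ and $A_+=\ker e^*$.

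So $\mathbb G_m$ contracts $\operatorname{Spec}A$ onto the section $\varphi e$. The image of $\varphi$ is open, is $\mathbb G_m$-stable, and contains this section. By $(\ast)$ it is all of $\operatorname{Spec}A$. ∎

## 4. Proof of Theorem A

### Part (1)

Write $\mu_0=\mathbb G_m$, so that $\mathcal O(\mu_{m,R})=R[\mathbb Z/m]$ for all $m\geq 0$.

**Lemma 2.** *Let $H$ be a separated group algebraic space, locally of finite type over a scheme $T$. Let $\lambda:\mu_{m,T}\to H$ be a homomorphism. The subfunctor of $T$ on which $\lambda$ is trivial is an open and closed subscheme.*

*Proof.* Assume $T=\operatorname{Spec}R$. The unit section of $H$ is a closed immersion of finite presentation. So $\ker\lambda$ is defined by finitely many elements of the free $R$-module $R[\mathbb Z/m]$. Their coefficients generate an ideal $J\subset R$, and the subfunctor is $\operatorname{Spec}R/J$. As $J$ is finitely generated, it suffices to prove $J=J^2$. We may thus assume $J^2=0$, and must show that $\lambda$ is trivial.

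Let $\omega$ be the conormal module of the unit section. The points of $H$ that are trivial modulo a square-zero ideal $N$ form the additive group $\operatorname{Hom}_R(\omega,N)$. So $\lambda$ is given by a linear map $\omega\to J[\mathbb Z/m]$. Since $\lambda$ is a homomorphism, each element $\sum c_jt^j$ of the image satisfies
$$\sum c_js^jt^j=\sum c_js^j+\sum c_jt^j .$$
Comparing coefficients gives $c_j=0$ for all $j$. ∎

Multiplication by a unit $t$ is an automorphism of the identity functor of $B\mathbb G_m$. Applying a grading $g$ to it gives $\lambda_g(t)\in\operatorname{Aut}(g)$. Any isomorphism $\alpha:g'\to g$ is a natural transformation, so
$$\alpha\circ\lambda_{g'}(t)=\lambda_g(t)\circ\alpha. \tag{1}$$
We obtain a central homomorphism $\lambda:\mathbb G_{m,\mathfrak Z}\to\mathcal I_{\mathfrak Z}$.

By (F1), Lemma 2 applies on a smooth cover of $\mathfrak Z$. Since $\mathfrak Z$ is connected, if $\lambda$ kills $\mu_m$ at one point, then it kills $\mu_{m,\mathfrak Z}$. At each geometric point the kernel of $\lambda$ is $\mu_n$ for some $n\ge0$. It follows that $n$ is constant and that $\lambda$ factors through
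$$\mathcal G^{\rm can}:=\mathbb G_{m,\mathfrak Z}/\mu_n .$$

The kernel of $\mathcal G^{\rm can}\to\mathcal I_{\mathfrak Z}$ is of finite type with trivial geometric fibres. It is therefore unramified, and its unit section is a surjective open immersion. So $\mathcal G^{\rm can}$ is a subgroup of $\mathcal I_{\mathfrak Z}$. It is trivial if $n=0$. Otherwise $t\mapsto t^n$ identifies it with $\mathbb G_m$. ∎

### Part (2)

Let $\rho:\mathcal F\to\overline{\mathcal F}=\mathcal F/\!\!/\mathcal I_{\rm gr}$ be the rigidification. The induced map $\pi:\overline{\mathcal F}\to\mathfrak Z$ has trivial relative inertia, so it is representable.

Fix $g:T=\operatorname{Spec}R\to\mathfrak Z$. The fibre $\mathcal F_g$ classifies pairs $(f,\alpha)$, where $f$ is a filtration and $\alpha:fi\to g$ is an isomorphism. It is a gerbe over the algebraic space $Y=\overline{\mathcal F}\times_{\mathfrak Z}T$. Hence $Y$ is the fppf sheaf of isomorphism classes $[f,\alpha]$. By (F1) and (F2), $Y$ is locally of finite presentation over $T$.

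The space $Y$ has a section $e=[gq,\mathrm{id}]$ and a $\mathbb G_m$-action
$$t\cdot[f,\alpha]=[f,\lambda_g(t)\circ\alpha]. \tag{2}$$
We claim that this action contracts $Y$ onto $e$.

For any scheme-valued point $t$ of $\mathbb A^1$, define an endomorphism of $\Theta$ by $r_t(L,s)=(L,ts)$. Since $r_ti=i$, the formula
$$a(t,[f,\alpha])=[fr_t,\alpha]$$
makes sense. It respects isomorphisms and base change, so it defines a morphism $a:\mathbb A^1\times Y\to Y$. There are two things to check.

* For $t=0$ we have $r_0=iq$, and $\alpha q$ is an isomorphism $(fiq,\alpha)\to(gq,\mathrm{id})$. So $a(0,-)$ is constant with value $e$.
* For a unit $t$, multiplication by $t$ on $L$ is an isomorphism $(L,s)\to(L,ts)$. Applying $f$ gives an isomorphism $f\to fr_t$ whose restriction along $i$ is $\lambda_{fi}(t)$. So $[fr_t,\alpha]=[f,\alpha\circ\lambda_{fi}(t)]$. By equation (1), this is $t\cdot[f,\alpha]$.

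This proves the claim. Lemma 1 now gives
$$Y=\operatorname{Spec}A,\qquad A=\bigoplus_{d\ge0}A_d,\qquad A_0=R,\qquad e(T)=V(A_+). \tag{3}$$
Thus $\pi$ is affine and of finite presentation. ∎

### Part (3)

The section $\rho\sigma$ of the affine morphism $\pi$ is a closed immersion. Let $\overline{\mathcal F}{}^\circ$ be its open complement. Since $\rho$ is a homeomorphism, $\mathcal F^\circ=\rho^{-1}(\overline{\mathcal F}{}^\circ)$. Hence $\mathcal F^\circ/\!\!/\mathcal I_{\rm gr}=\overline{\mathcal F}{}^\circ$ is open.

If $n=0$, the action (2) is trivial. Then $A=A_0$ and $\overline{\mathcal F}{}^\circ$ is empty.

Suppose $n\ge1$. The action (2) factors through $\mathcal G^{\rm can}\cong\mathbb G_m$, so $A$ lives in degrees divisible by $n$. Divide all degrees by $n$. Then (3) still holds, and the grading now describes the action of $\mathcal G^{\rm can}$.

Let $g:T\to\mathfrak Z$ run through a smooth cover by affine schemes. The composites $T\to\mathfrak Z^{\rm rig}$ also form a smooth cover. The lift $g$ identifies the gerbe $\mathfrak Z\times_{\mathfrak Z^{\rm rig}}T$ with $B\mathcal G^{\rm can}_T$. Therefore $\overline{\mathcal F}\times_{\mathfrak Z^{\rm rig}}T=[Y/\mathcal G^{\rm can}_T]$, where $\mathcal G^{\rm can}_T\subset\operatorname{Aut}(g)$ acts by changing $\alpha$ as in (2). Removing the section gives
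$$\overline{\mathcal F}{}^\circ\times_{\mathfrak Z^{\rm rig}}T=\big[(\operatorname{Spec}A\setminus V(A_+))/\mathbb G_m\big].$$

By (F4), this stack is tame, and its coarse moduli space $\operatorname{Proj}A$ is projective over $T$. These coarse spaces commute with base change and are unique up to unique isomorphism, so they carry a descent datum. Descent for algebraic spaces is effective [St, Tag 0ADV]. We obtain $\overline{\mathcal F}{}^\circ\to M\to\mathfrak Z^{\rm rig}$ with $M_T=\operatorname{Proj}A$, as required.

The last sentence of Theorem A is the case where $\mathcal I_{\rm gr}$ is trivial. ∎

**Remark.** The description $M_T=\operatorname{Proj}A$ needs only a lift of $T\to\mathfrak Z^{\rm rig}$ to $\mathfrak Z$. So $M$ is globally the Proj of a graded algebra of finite type if $\mathfrak Z\to\mathfrak Z^{\rm rig}$ has a section. It is étale-locally projective if $\mathfrak Z^{\rm rig}$ is Deligne–Mumford. These refinements are also noted in [Mo, §1].

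## 5. The $\hat U$-theorem

Let $S$ be a Noetherian affine scheme. As in [Mo, §3.3], a *graded unipotent group* is a group $\hat U=U\rtimes\mathbb G_m$, where $U$ is smooth and affine over $S$ and conjugation by $\mathbb G_m$ contracts $U$ onto its unit section. We write $t\cdot u$ for this action and for its extension to $t\in\mathbb A^1$.

Let $\hat U$ act on a reduced projective $S$-scheme $X$ with irreducible geometric fibres, with a very ample linearization. Let $W\subset X$ be the open Białynicki-Birula stratum, and let $Z\subset W$ be its $\mathbb G_m$-fixed locus. Thus $W$ is $\hat U$-stable, $Z$ is closed in $X$, and $\mathbb G_m$ contracts $W$ onto $Z$ along the limit map $p:W\to Z$.

**Theorem B** ([Mo, Theorem B]). *Suppose that the $U$-stabilizers of the points of $W$ are smooth of constant dimension. Then:*

1. *$W$ has a geometric quotient by $U$, affine over $Z$.*
2. *$W\setminus\hat UZ$ has a geometric quotient by $\hat U$, projective over $S$.*

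*If $U$ acts freely on $W$, both quotients are tame: invariant pushforward of equivariant quasi-coherent sheaves is exact.*

*Proof.* The identity
$$t\cdot(uw)=(t\cdot u)(t\cdot w) \tag{4}$$
holds for $t\in\mathbb G_m$. Since $W$ is separated and $\mathbb G_m$ is schematically dense in $\mathbb A^1$ over any base, it holds for $t\in\mathbb A^1$. At $t=0$ it says that $p$ is $U$-invariant.

*The stabilizer is flat.* Let $H=\{(u,w):uw=w\}\subset U\times_SW$. A group scheme of finite type over a reduced Noetherian scheme, with smooth fibres of constant dimension, is smooth along its unit section [SGA3, Exp. VI$_{\rm B}$, Cor. 4.4]. So the smooth locus of $H\to W$ is a $\mathbb G_m$-stable open subset containing $\{1\}\times Z$. By (4), the diagonal action contracts $H$ onto $\{1\}\times Z$. By $(\ast)$, $H\to W$ is smooth.

*The quotient by $U$.* By (F2), we can rigidify $[W/U]$ along its whole inertia. The result is an algebraic space $Y$, locally of finite type over $Z$, which represents the fppf quotient sheaf $W/U$. The map $\kappa:W\to Y$ is smooth and surjective, its geometric fibres are orbits, and invariant functions descend along it. So it is a geometric quotient.

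By (4), the $\mathbb G_m$-action and its extension to $\mathbb A^1$ pass to the quotient sheaf. They contract $Y$ onto $Z$. Lemma 1 gives $Y=\operatorname{Spec}_ZA$, which proves part 1.

*The quotient by $\hat U$.* As sets, $\kappa^{-1}(V(A_+))=UZ=\hat UZ$. The composite
$$W\setminus\hat UZ\longrightarrow Y\setminus V(A_+)\longrightarrow\operatorname{Proj}_ZA$$
is a geometric quotient by $U$ followed by one by $\mathbb G_m$, by (F4). So it is a geometric quotient by $\hat U$. Its target is projective over the Noetherian scheme $Z$, hence over $S$. This proves part 2.

*Tameness.* If $U$ acts freely, $\kappa$ is a $U$-torsor, so invariant pushforward along $\kappa$ is an equivalence. Invariant pushforward along the second arrow takes the degree-zero part of a graded module on each chart. Both functors are exact. ∎
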